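\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\setlist[enumerate,1]{label=(\alph*),itemsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\rb}{\mathtt{rb}}
\newcommand{\size}{\mathtt{sb}}

\title{Completeness without Closed Forms:\\
A Short Proof for Periodic Rational Solvable Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lommen, Meyer, and Giesl proved completeness results for \emph{periodic rational
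solvable loops (prs-loops)}: termination can be decided in the linear case, and
terminating loops have computable runtime and size bounds of polynomial or
logarithmic growth, under suitable conditions. We give a short, self-contained
proof of these results. It takes iterated differences of the polynomials in the
loop and expresses their later values by a weighted Pascal triangle. One
inequality between adjacent entries of this triangle, proved by a three-line
induction, yields the decision procedure, the polynomial runtime bound, and the
logarithmic runtime bound. No Jordan normal form, closed form, or monotonicity
threshold is computed. We also derive the corresponding results for simple
integer programs.

\medskip\noindent
\textbf{Keywords:} Termination $\cdot$ Runtime Bounds $\cdot$ Size Bounds
$\cdot$ Solvable Loops $\cdot$ Finite Differences
\end{abstract}

\section{Introduction}\label{sec:intro}

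Termination of integer programs is undecidable, so general methods for bounding
their runtime must sometimes fail. For restricted classes of loops, however,
there are methods that always succeed, see, e.g.,
\cite{Tiwari,Braverman,FG,HOW,HFG20,HFG}. Lommen, Meyer, and Giesl \cite{LMG}
showed that the \emph{prs}-loops are such a class. These loops may use non-linear
arithmetic, and their variables may depend on each other cyclically, as in
\begin{equation}\label{eq:loop}
 \textbf{while } x_2>0\,\land\,x_1-x_2^3>0 \textbf{ do }
 (x_1,x_2,x_3)\leftarrow(x_1+x_2^2,\;2x_3,\;x_2).
\end{equation}

The proof in \cite{LMG} chains the loop, conjugates it to a triangular loop via a
rational Jordan basis, and chains it again. It then computes closed forms by the
algorithm of \cite{FG} and compares their summands via monotonicity thresholds,
once for polynomial and once for logarithmic bounds. The bounds are finally
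translated back to the original loop. Termination is delegated to the procedure
of \cite{HFG}, and size bounds use another conjugation, over the algebraic numbers.

In this paper, we replace these steps by taking differences. Let $T$ be the
substitution that performs two iterations of \eqref{eq:loop}, and let
$f_0=x_1-x_2^3$. Then
\begin{equation}\label{eq:exdiff}
\begin{aligned}
 f_1&=Tf_0-f_0=x_2^2+4x_3^2-7x_2^3,\\
 f_2&=Tf_1-2f_1=2x_2^2+8x_3^2-42x_2^3,\\
 f_3&=Tf_2-4f_2=-168x_2^3,
\end{aligned}
\end{equation}
and $Tf_3-8f_3=0$. Hence $T^nf_0$ is a combination of $f_0,\dots,f_3$ with natural
numbers as weights. Because the factors $1,2,4,8$ were used in \emph{increasing}
order, each weight eventually becomes much larger than the preceding one. So the
last $f_j$ with a non-zero initial value determines the eventual sign of $f_0$.
Since that value is an integer, we can also say how soon this happens.

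\paragraph{Structure of the Paper:}
Sect.~\ref{sec:loops} contains the entire proof for loops. We introduce
differences in Sect.~\ref{sec:diff}, derive runtime and size bounds in
Sect.~\ref{sec:runtime} and~\ref{sec:size}, and deduce the main theorem in
Sect.~\ref{sec:complete}. Sect.~\ref{sec:programs} treats integer programs, and
Sect.~\ref{sec:related} discusses the origins of the ideas we use.

\paragraph{New Contributions Compared to \cite{LMG}:}
The two theorems below are due to \cite{LMG}. Our contribution is the proof, which
is simpler in the following respects.
\begin{itemize}[itemsep=0pt]
\item One inequality (Lemma~\ref{lem:ratio}) replaces the monotonicity thresholds
 and both stabilization estimates. It also gives the decision procedure.
\item All states and differences are integral and refer to the original
 variables. Thus, there are no denominators to clear, no transformed state spaces,
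 and no bounds to translate back.
\item One expansion (Lemma~\ref{lem:expand}), valid from the first iteration on,
 replaces the closed forms and their start values, for both runtimes and sizes.
\end{itemize}
Apart from elementary algebra, we use only one external result: satisfiability
over $\ZZ$ of Boolean combinations of linear inequations with integer coefficients
is decidable \cite{Presburger}.

\paragraph{Main Completeness Results:}
The main theorem is \cite[Thm.~2.45]{LMG}. Its terms are defined in
Sect.~\ref{sec:loops}.

\begin{restatable}[Completeness Results for Loops]{theorem}{ThmLoops}\label{thm:loops}
Let $L$ be a prs-loop.
\begin{enumerate}
\item If $L$ is linear, then one can decide whether $L$ terminates.
\item If $L$ terminates, then one can compute a polynomial runtime bound and a
 finite size bound.
\item If $L$ terminates and is unit, then this size bound is polynomial.
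\item If $L$ terminates and is strict, then this runtime bound is logarithmic and
 this size bound is polynomial.
\end{enumerate}
\end{restatable}

It implies the following result \cite[Thm.~3.33]{LMG}. Two conventions that its
parts (b) and (c) need are implicit in \cite{LMG}. We spell them out in
Sect.~\ref{sec:programs}.

\begin{restatable}[Completeness Results for Integer Programs]{theorem}{ThmPrograms}\label{thm:programs}
Let $\mathcal P$ be a simple integer program whose loops are prs-loops.
\begin{enumerate}
\item If $\mathcal P$ is linear, then one can decide whether $\mathcal P$ terminates.
\item If its loops terminate, then one can compute finite runtime and size bounds
 for $\mathcal P$.
\item If its loops terminate and are unit, then these bounds are polynomial.
\item If its loops terminate and are unit and strict, then one can compute a
 logarithmic runtime bound.
\end{enumerate}
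\end{restatable}

\section{Runtime and Size Bounds for \emph{prs}-Loops}\label{sec:loops}

We work in the setting of \cite{LMG}. Let $\V=\{x_1,\dots,x_d\}$. A \emph{loop}
$L=(\varphi,\eta)$ has an \emph{update} $\eta:\V\to\ZZ[\V]$ and a \emph{guard}
$\varphi$, which is built with $\land$ and $\lor$ from atoms $f>0$ with
$f\in\ZZ[\V]$. It is \emph{linear} if all these polynomials have degree at most~1.
A \emph{state} is a map $\sigma:\V\to\ZZ$. Updates and states act on polynomials
and formulas by substitution. So $\eta$ is a linear and multiplicative operator on
polynomials, and $\sigma(\eta^t(f))$ is the value of $f$ at \emph{time} $t$, i.e.,
after $t$ updates.

\begin{definition}[\emph{prs}-Loops]
A loop is \emph{solvable} if $\V$ can be split into blocks $\vec x_1,\dots,\vec x_m$
with $\eta(\vec x_i)=A_i\vec x_i+\vec p_i$, where $A_i$ is a square integer matrix
and $\vec p_i$ consists of integer polynomials in $\vec x_{i+1},\dots,\vec x_m$.
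Its \emph{eigenvalues} are those of $A_1,\dots,A_m$. It is a \emph{prs-loop} if,
moreover, each eigenvalue $\lambda$ satisfies $\lambda^p\in\QQ$ for some integer
$p\ge1$.
\end{definition}

\begin{definition}[Runtime and Size Bounds]
Let $\rc(\sigma)$ be the least $t$ such that $\sigma(\eta^t(\varphi))$ is false, or
$\omega$ if there is none. The loop \emph{terminates} if $\rc(\sigma)<\omega$ for
all $\sigma$. A (finite) \emph{bound} is an expression built from $\V$ and
non-negative reals by $+$, $\cdot$, $\max$, $c^{(\cdot)}$, and
$\log_c\max\{1,\cdot\}$, for constants $c>1$. It is \emph{polynomial}
(resp.\ \emph{logarithmic}) if setting all variables to $z$ yields a function in
$O(z^a)$ for some $a$ (resp.\ in $O(\log z)$).
Let $|\sigma|$ be the state $v\mapsto|\sigma(v)|$. A bound $\rb$ is a
\emph{runtime bound} if $\rc(\sigma)\le|\sigma|(\rb)$ for all $\sigma$. Bounds
$\size(v)$ for $v\in\V$ form a \emph{size bound} if
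$|\sigma(\eta^t(v))|\le|\sigma|(\size(v))$ for all $\sigma$, $v$, and
$t\le\rc(\sigma)$.
\end{definition}

Bounds are weakly increasing in each variable. For $f\in\ZZ[\V]$, the bound $\|f\|$
results from taking the absolute value of each coefficient, so
$|\sigma(f)|\le|\sigma|(\|f\|)$.

From now on, fix a \emph{prs}-loop $L=(\varphi,\eta)$. Its eigenvalues are
algebraic integers, so $\lambda^p\in\QQ$ implies $\lambda^{2p}\in\NN$. Let $P\ge1$
be minimal with $\lambda^P\in\NN$ for all eigenvalues $\lambda$, and let
\[ T=\eta^P. \]
To find $P$, try $P=1,2,\dots$ until the characteristic polynomials of all $A_i^P$
have only natural roots.

\subsection{Differences}\label{sec:diff}

We first show that a computation like \eqref{eq:exdiff} can always be made to end
with $0$.

\begin{lemma}[Root Lists]\label{lem:roots}
Let $F\subset\ZZ[\V]$ be finite. One can compute natural numbers
$b_0\le\dots\le b_r$, the \emph{root list} of $F$, such that the $\mu\in\QQ[z]$
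with $\mu(T)f=0$ for all $f\in F\cup\{1\}$ are exactly the multiples of
$\mu_F=(z-b_0)\cdots(z-b_r)$. We have $b_r\ge1$, and each $b_j$ is a (possibly
empty) product of $P$-th powers of eigenvalues.
\end{lemma}

\begin{proof}
Every $A_i$ is similar over $\CC$ to an upper triangular matrix. So there are linear
coordinates $y_1,\dots,y_d$ of $\CC[\V]$ and eigenvalues $\lambda_i$ with
$\eta(y_i)-\lambda_iy_i\in\CC[y_{i+1},\dots,y_d]$. Order the monomials
$u=\prod_i y_i^{e_i}$ lexicographically, with $y_1>\dots>y_d$. Up to smaller
monomials, $\eta(u)$ equals $(\prod_i\lambda_i^{e_i})\,u$, and hence $Tu$ equals $bu$
for $b=\prod_i(\lambda_i^P)^{e_i}\in\NN$. Thus, if $u$ is the largest monomial of
$f$, then all monomials of $(T-b)f$ are smaller than $u$. As the order is well
founded, finitely many such operators $T-b$ turn $f$ into $0$. They commute, so one
product of them annihilates all of $F\cup\{1\}$.

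The annihilating polynomials form an ideal of $\QQ[z]$. Its monic generator $\mu_F$
divides the product just found, and $\mu_F(1)=0$ since $T1=1$. The coefficients of
$\mu_F$ are given by the first linear dependency among the tuples
$(T^nf)_{f\in F\cup\{1\}}$ for $n=0,1,\dots$, which is found by Gaussian
elimination over $\QQ$. (The $y_i$ need not be computed.)
\end{proof}

\begin{definition}[Differences and Weights]
Let $b_0,\dots,b_r$ be the root list of $F$. The \emph{differences} of $f\in F$ are
the integer polynomials
\[ f_0=f,\qquad f_{j+1}=Tf_j-b_jf_j\qquad(0\le j\le r). \]
The \emph{weights} $w(n,j)\in\NN$ are given by $w(0,0)=1$, $w(0,j)=0$ for $j>0$,
$w(n,-1)=0$, and
\begin{equation}\label{eq:pascal}
 w(n+1,j)=b_j\,w(n,j)+w(n,j-1)\qquad(0\le j\le r).
\end{equation}
\end{definition}

\begin{lemma}[Expansion]\label{lem:expand}
For all $f\in F$ and $n\in\NN$, we have $T^nf=\sum_{j=0}^r w(n,j)\,f_j$.
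\end{lemma}

\begin{proof}
This is clear for $n=0$. For the induction step, apply $T$ and use
$Tf_j=b_jf_j+f_{j+1}$, $f_{r+1}=\mu_F(T)f=0$, and \eqref{eq:pascal}.
\end{proof}

\subsection{Runtime Bounds}\label{sec:runtime}

Fix $F$ and its root list. We call $q\ge1$ \emph{admissible} if $qb_j\le b_{j+1}$
for all $0\le j<r$. As the list is sorted, $q=1$ is always admissible. Fix an
admissible $q$, and write
\[ [a]=1+q+\dots+q^{a-1},\qquad s_j=b_0+\dots+b_j, \]
where $[a]=0$ for integers $a\le0$ and $s_{-1}=0$. Note that $[a+1]\le q[a]+1$ for
all $a\in\ZZ$.

The next lemma is the heart of the proof. If all $b_j$ are $1$, it reduces to the
identity $(n-j)\binom nj=(j+1)\binom n{j+1}$.

\begin{lemma}[Adjacent Weights]\label{lem:ratio}
For all $n\in\NN$ and $-1\le j<r$, we have
\[ [n-j]\;w(n,j)\;\le\;s_j\;w(n,j+1). \]
\end{lemma}

\begin{proof}
We use induction on $n$. The left-hand side is $0$ if $n=0$ or $j=-1$. For $j\ge0$,
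\begin{align*}
 [n+1-j]\,w(n+1,j)
 &\le qb_j\,[n-j]\,w(n,j)+b_j\,w(n,j)+[n-(j-1)]\,w(n,j-1)\\
 &\le b_{j+1}\,s_j\,w(n,j+1)+b_j\,w(n,j)+s_{j-1}\,w(n,j)\\
 &= s_j\,w(n+1,j+1).
\end{align*}
The first and last steps use \eqref{eq:pascal}. The middle step uses
$qb_j\le b_{j+1}$ and the induction hypothesis for $j$ and $j-1$.
\end{proof}

So for large $n$, the last non-zero summand of the expansion outweighs the others.
This leads to the formula
\[ \pos(f)\;=\bigvee_{k\,:\;b_k>0}
 \bigl(f_k>0\,\land\,f_{k+1}=0\,\land\dots\land\,f_r=0\bigr). \]

\begin{lemma}[Stabilization]\label{lem:sign}
Let $f\in F$, let $\sigma$ be a state, and let $C=\sum_j|\sigma(f_j)|$. If
$[n-r]>s_rC$, then $\sigma(T^nf)>0$ iff $\sigma$ satisfies $\pos(f)$.
\end{lemma}

\begin{proof}
If $C=0$, both statements are false. Otherwise, let $k$ be maximal with
$\sigma(f_k)\ne0$. Then $\sigma$ satisfies $\pos(f)$ iff $b_k>0$ and
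$\sigma(f_k)>0$. Moreover, $n>r\ge k$ and
$\sigma(T^nf)=\sum_{j\le k}w(n,j)\,\sigma(f_j)$.

If $b_k=0$, then $b_0=\dots=b_k=0$. So \eqref{eq:pascal} gives
$w(n,j)=w(n-j-1,-1)=0$ for $j\le k$, and $\sigma(T^nf)=0$.

If $b_k>0$, then \eqref{eq:pascal} gives $w(n,k)\ge w(k,k)\ge w(0,0)=1$. Let
$\varepsilon=s_r/[n-r]<1/C\le1$. By Lemma~\ref{lem:ratio},
$w(n,j)\le\varepsilon\,w(n,j+1)$ for all $j<r$. Hence
\[ \Bigl|\sum_{j<k}w(n,j)\,\sigma(f_j)\Bigr|\;\le\;\varepsilon\,C\,w(n,k)
 \;<\;w(n,k)\;\le\;w(n,k)\,|\sigma(f_k)|, \]
as $\sigma(f_k)$ is a non-zero integer. So $\sigma(T^nf)$ has the sign of
$\sigma(f_k)$.
\end{proof}

We apply this to $P$ consecutive tests of the guard. Let $G$ be the set of all $g$
such that $g>0$ is an atom of
$\varphi\land\eta(\varphi)\land\dots\land\eta^{P-1}(\varphi)$. Taking $F=G$, let
$\psi$ result from this conjunction by replacing each atom $g>0$ with $\pos(g)$,
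and let
\[ M=s_r\sum_{g\in G}\sum_{j=0}^r\|g_j\|,\qquad
 N=\begin{cases} r+1+M&\text{if }q=1,\\ r+1+\log_q(M+1)&\text{if }q>1.\end{cases} \]

\begin{theorem}[Termination and Runtime Bounds]\label{thm:runtime}
The loop $L$ terminates iff no state satisfies $\psi$. In that case,
$\rb=P\cdot(N+2)$ is a runtime bound.
\end{theorem}

\begin{proof}
Let $\sigma$ be a state and $n_0=\lceil|\sigma|(N)\rceil$. For $a\ge1$ we have
$[a]\ge a$ and $[a]\ge q^{a-1}$, so $[n-r]>|\sigma|(M)$ for all $n\ge n_0$. By
Lemma~\ref{lem:sign}, for each $n\ge n_0$,
\[ \text{the guard holds at all of the times }Pn,\dots,Pn+P-1
 \quad\Longleftrightarrow\quad\sigma\text{ satisfies }\psi. \]
If $\sigma$ satisfies $\psi$, then $L$ therefore runs forever from the state
$v\mapsto\sigma(T^{n_0}v)$. If not, then
$\rc(\sigma)<P(n_0+1)\le|\sigma|(\rb)$.
\end{proof}

\begin{example}\label{ex:runtime}
Loop \eqref{eq:loop} has the eigenvalues $1$ and $\pm\sqrt2$, so $P=2$. The set
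$G=\{x_2,\;x_1-x_2^3,\;2x_3,\;x_1+x_2^2-8x_3^3\}$ has the root list $1,2,4,8$. The
formula $\pos(x_2)$ is equivalent to $x_2>0$, whereas $\pos(x_1-x_2^3)$ implies
$-168x_2^3\ge0$ by \eqref{eq:exdiff}. So the loop terminates. With $q=2$, we get
$\rb=12+2\log_2(M+1)$, where
$M=15\,(2x_1+2x_2+4x_3+16x_2^2+24x_3^2+218x_2^3+1744x_3^3)$.
\end{example}

\subsection{Size Bounds}\label{sec:size}

For sizes, it is enough to estimate the weights from above.

\begin{theorem}[Size Bounds]\label{thm:size}
Let $\rb$ be a runtime bound and $R=\frac1P\cdot\rb$. For each $v\in\V$, take the
root list and the differences for $F_v=\{\eta^i(v)\mid0\le i<P\}$. Then
\[ \size(v)=b_r^{\,R}\cdot\sum_{f\in F_v}\sum_{j=0}^r R^j\,\|f_j\| \]
defines a size bound, where the factor $b_r^{\,R}$ is omitted if $b_r=1$.
\end{theorem}

\begin{proof}
We have $w(n,j)\le n^jb_r^n$ (with $0^0=1$). Indeed, $w(n,0)=b_0^n$, and for $j\ge1$
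this follows from \eqref{eq:pascal} by induction on $n$, since $b_r\ge1$ and
$n^j+n^{j-1}\le(n+1)^j$. Now write $t\le\rc(\sigma)$ as $Pn+i$ with $0\le i<P$. Then
$n\le|\sigma|(R)$ and $\eta^t(v)=T^nf$ for some $f\in F_v$. So the claim follows
from Lemma~\ref{lem:expand}.
\end{proof}

\begin{example}
In Ex.~\ref{ex:runtime}, $R=6+\log_2(M+1)$, and $F_{x_2}=\{x_2,2x_3\}$ has the root
list $1,2$. This gives the polynomial bound
$\size(x_2)=2^R(1+R)(x_2+2x_3)=64\,(M+1)(1+R)(x_2+2x_3)$.
\end{example}

\subsection{Completeness}\label{sec:complete}

It remains to see what the two restrictions of \cite{LMG} mean for root lists.

\begin{definition}[Unit and Strict Loops]
The loop $L$ is \emph{unit} if $|\lambda|\le1$ for all eigenvalues $\lambda$. It is
\emph{strict} if for every $g\in G$ there are finitely many $p_i\in\QQ[\V]$,
$a_i\in\NN$, and pairwise different $\beta_i\in\NN$ with
\begin{equation}\label{eq:strict}
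 T^ng=\sum\nolimits_i p_i\,n^{a_i}\beta_i^n\qquad\text{for all large }n.
\end{equation}
\end{definition}

In \cite{LMG}, condition \eqref{eq:strict} is imposed on the guard of the triangular
loop constructed from $L$. That loop arises by combining $P$ iterations of $L$,
making an invertible rational linear change of variables, and scaling the atoms.
The last two steps do not affect the $a_i$ and $\beta_i$, so the definitions agree.

\ThmLoops*

\begin{proof}
For the root list of $G$, take $q=1+1/b_r$ if this is admissible, and $q=1$
otherwise. By Lemma~\ref{lem:roots}, we can compute $\psi$, $\rb$, and $\size$ from
Thm.~\ref{thm:runtime} and~\ref{thm:size}.
\begin{enumerate}
\item If $L$ is linear, then so are all differences $g_j$. Hence $\psi$ is a linear
 formula, and its satisfiability is decidable.
\item Since $M$ is a polynomial, $\rb$ is polynomial, and $\size$ is finite.
\item Every $\lambda^P$ is $0$ or $1$. So every root list ends with $b_r=1$, and
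 $\size$ has no exponential factor.
\item In \eqref{eq:strict}, we may assume $p_i\ne0$ and $\beta_i\ge1$. Computing
 $T^{n+1}g$ in two ways gives
 \[ \sum\nolimits_i (Tp_i)\,n^{a_i}\beta_i^n
  =\sum\nolimits_i\beta_ip_i\,(n+1)^{a_i}\beta_i^n\qquad\text{for all large }n. \]
 The sequences $n^a\beta^n$ have pairwise different orders of growth, so we may
 compare the coefficients of $n^0\beta_i^n$. On the right, this coefficient is
 $\beta_ip_i\ne0$. Hence $a_i=0$ and $Tp_i=\beta_ip_i$.

 Let $B$ be the set consisting of $1$ and the $\beta_i$ for all $g\in G$. For large
 $n$, the operator $T^n\prod_{\beta\in B}(T-\beta)$ annihilates $G\cup\{1\}$. So no
 positive number occurs twice in the root list of $G$. Thus $q=1+1/b_r$ is
 admissible: for $j<r$, either $b_j=0$ or $qb_j\le b_j+1\le b_{j+1}$. Therefore
 $\rb$ is logarithmic. Finally, $\size$ is polynomial, because
 $c^{\log_q(M+1)}=(M+1)^{\log_qc}$ for each constant $c\ge1$.\qedhere
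\end{enumerate}
\end{proof}

\section{Runtime and Size Bounds for Integer Programs}\label{sec:programs}

A simple program executes a bounded number of loops one after the other. So its
bounds are obtained by composing those of Thm.~\ref{thm:loops}.

\subsection{Integer Programs}

An \emph{integer program} has finitely many \emph{transitions}
$(\ell,\varphi,\eta,\ell')$ between locations, none of which ends in the initial
location $\ell_0$. Guards and updates may also mention \emph{temporary variables},
to which states are extended. If $\sigma$ satisfies $\varphi$, the transition
permits a step $(\ell,\sigma)\to(\ell',\sigma')$, where $\sigma'(v)=\sigma(\eta(v))$
for $v\in\V$ and the temporary variables get arbitrary values. An \emph{evaluation}
is a sequence of steps from some $(\ell_0,\sigma_0)$. The program \emph{terminates}
if all evaluations are finite. Evaluated at $|\sigma_0|$, a \emph{runtime bound} must
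bound the length of each evaluation, and a \emph{size bound} must bound the absolute
values of all $v\in\V$ during it. Such bounds also serve as the bounds for
individual transitions used in \cite{LMG}.

\begin{definition}[Simple Programs and Their Loops]
A \emph{simple cycle} is a cycle of transitions through pairwise different locations
whose updates contain no temporary variables. A location on it is an \emph{entry
location} if a transition outside the cycle ends there. A program is \emph{simple}
if each non-empty strongly connected set of transitions is a simple cycle, and
$(\ell_0,\sigma)\to^*(\ell,\sigma)$ for all entry locations $\ell$ and all $\sigma$.

For each entry location, composing the transitions of one round through its cycle
gives a guard and an update. We say that the \emph{loops of the program} are
\emph{prs}-loops if each such pair is a \emph{prs}-loop when restricted to some
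$\V'\subseteq\V$. Here, $\V'$ must contain all variables of the guard and of the
updates of its own members.
\end{definition}

The proof in \cite{LMG} uses $\|\eta(v)\|$ as a bound over $\V$, and it takes the
size bounds of all variables from the loops. This presupposes the following two
conventions, which we adopt.
\begin{itemize}[itemsep=0pt]
\item In Thm.~\ref{thm:programs}(b) and (c), no update contains temporary variables.
 Otherwise, $x\leftarrow y$ with a temporary $y$ may leave $x$ unbounded, even
 without cycles.
\item In Thm.~\ref{thm:programs}(c), we have $\V'=\V$. Otherwise,
 $\textbf{while }x_1>0\textbf{ do }(x_1,x_2)\leftarrow(x_1-1,2x_2)$ would count as
 unit via $\V'=\{x_1\}$, although $x_2$ grows exponentially.
\end{itemize}

\subsection{Completeness}

\ThmPrograms*

\begin{proof}
Let $m$ be the number of transitions. By simplicity, an evaluation never returns to
a cycle that it has left, and it uses each transition outside the cycles at most
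once. A visit to a cycle begins at an entry location and consists of complete rounds,
followed by at most one incomplete round. So a finite evaluation splits into at most
$2m$ \emph{pieces}: at most $m$ (partial) runs of different loops, and at most $m$
single steps.
\begin{enumerate}
\item An infinite evaluation eventually stays in one cycle, so one of the loops does
 not terminate. The converse holds because each entry location is reachable with
 every state. The loops are linear, so Thm.~\ref{thm:loops}(a) applies.
\item By Thm.~\ref{thm:loops}(b), we obtain a runtime bound $\rb_L$ and a size bound
 for each loop $L$.\footnote{If $\V'\ne\V$, the remaining variables are bounded as
 follows. Let $D\ge2$ bound the degree and the sum of the absolute coefficients of
 each polynomial in the composed update. One round turns a bound $z\ge2$ on all
 absolute values into $Dz^D\le z^{2D}$. So
 $2^{(2+x_1+\dots+x_d)\cdot(2D)^{\rb_L}}$ bounds every variable.}
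 Let $S(z)$ be the sum of $z$, all these size bounds, and all $\|\eta(v)\|$ for the
 updates $\eta$ of transitions, with every variable replaced by $z$. If $z$ bounds
 the absolute values of all $v\in\V$ before a piece, then $S(z)\ge z$ bounds them
 afterwards. Every prefix of an evaluation is an evaluation, and a round has at most
 $m$ steps. Hence
 \[ Z=\underbrace{S(\cdots S}_{2m\text{ times}}(x_1+\dots+x_d)\cdots)
  \qquad\text{and}\qquad m+m\sum\nolimits_L\rb_L[v/Z\mid v\in\V] \]
 are a size bound and a runtime bound for $\mathcal P$.
\item By Thm.~\ref{thm:loops}(c), $S$ is polynomial, and polynomial bounds are closed
 under composition.
\item For a unit and strict loop, the proof of Thm.~\ref{thm:loops}(c) and (d) shows
 $\mu_G=z^r(z-1)$. So $T^ng=T^rg$ for all $g\in G$ and $n\ge r$. If the guard ever
 fails, it thus fails before time $P(r+1)$. With these constants as $\rb_L$, the
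 runtime bound $m+m\sum_L\rb_L$ is even constant.\qedhere
\end{enumerate}
\end{proof}

\section{Related Work and Conclusion}\label{sec:related}

We derived the completeness results of \cite{LMG} from the recurrence
\eqref{eq:pascal}. Sorting the roots makes each weight dominate its predecessor, at
least linearly in general, and exponentially if no positive root is repeated. These
two rates account for the polynomial and the logarithmic runtime bounds. We do not
claim that our bounds have smaller constants than those of \cite{LMG}. The modular
analysis of general programs developed there is a separate contribution, which we
do not address.

\paragraph{Related Work:}
Thm.~\ref{thm:loops} and~\ref{thm:programs} extend the conference papers
\cite{LMG22,LG23}. Periodic rational eigenvalues, and the passage to a power of the
update, appear in \cite{KBCR}. Deciding termination through the eventual signs of the
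guard goes back to \cite{Tiwari,Braverman}. Formulas shaped like $\pos(f)$, but built
from the coefficients of closed forms, occur in \cite{FG,HFG,ZK}. We owe to
\cite{HFG20} the strategy of bounding the runtime by the time at which these signs
stabilize, using that a non-zero integer has absolute value at least~1. The recent
papers \cite{KoAT,FGGL} also work with closed forms. For linear loops with
conjunctive guards, termination over $\ZZ$ is decidable without any condition on the
eigenvalues \cite{HOW}; we do not use this deeper result.

Lemma~\ref{lem:roots} is a form of the known fact that solvable updates can be
linearized \cite{OBP,HFG}. Lemma~\ref{lem:expand} is Newton's interpolation formula
for $z^n$, known for matrices as the discrete Putzer algorithm \cite{Putzer,EH}. The
weights are the complete homogeneous symmetric polynomials $h_{n-j}(b_0,\dots,b_j)$,
i.e., Comtet's generalized Stirling numbers \cite{Comtet}. For $b_j=q^j$ they are
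Gaussian binomial coefficients, and Lemma~\ref{lem:ratio} becomes a classical
identity. Chains of differences with all $b_j=1$ resemble nested ranking functions,
for which linear runtime bounds were proved in \cite{BG}. Scaled differences are
also used in positivity proofs for holonomic sequences \cite{Hagihara}. What we add
is the use of the sorted expansion, together with Lemma~\ref{lem:ratio}, as a single
argument for all parts of Thm.~\ref{thm:loops}.

\begin{thebibliography}{99}\small

\bibitem{BG} A.~M. Ben-Amram and S.~Genaim. On multiphase-linear ranking functions.
In \emph{Proc.\ CAV}, 2017. arXiv:1703.07547.

\bibitem{Braverman} M.~Braverman. Termination of integer linear programs.
In \emph{Proc.\ CAV}, 2006.

\bibitem{Comtet} L.~Comtet. Nombres de Stirling g\'en\'eraux et fonctions
sym\'etriques. \emph{C.~R. Acad.\ Sci.\ Paris S\'er.~A} 275, 1972.

\bibitem{EH} S.~N. Elaydi and W.~A. Harris, Jr. On the computation of $A^n$.
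\emph{SIAM Review} 40, 1998.

\bibitem{FG} F.~Frohn and J.~Giesl. Termination of triangular integer loops is
decidable. In \emph{Proc.\ CAV}, 2019.

\bibitem{FGGL} F.~Frohn, J.~Giesl, P.~Giesl, and N.~Lommen. On deciding constant
runtime of linear loops. arXiv:2601.08492, 2026.

\bibitem{Hagihara} F.~Hagihara. Positivity proofs for third-order holonomic sequences
via differences scaled by rational functions. arXiv:2611.10920, 2026.

\bibitem{HFG20} M.~Hark, F.~Frohn, and J.~Giesl. Polynomial loops: Beyond
termination. In \emph{Proc.\ LPAR}, 2020.

\bibitem{HFG} M.~Hark, F.~Frohn, and J.~Giesl. Termination of triangular polynomial
loops. arXiv:1910.11588. Extended version of: Termination of polynomial loops,
\emph{Proc.\ SAS}, 2020.

\bibitem{HOW} M.~Hosseini, J.~Ouaknine, and J.~Worrell. Termination of linear loops
over the integers. In \emph{Proc.\ ICALP}, 2019.

\bibitem{KBCR} Z.~Kincaid, J.~Breck, J.~Cyphert, and T.~Reps. Closed forms for
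numerical loops. \emph{Proc.\ ACM Program.\ Lang.} 3 (POPL), 2019.

\bibitem{LG23} N.~Lommen and J.~Giesl. Targeting completeness: Using closed forms for
size bounds of integer programs. In \emph{Proc.\ FroCoS}, 2023. arXiv:2307.06921.

\bibitem{LMG} N.~Lommen, \'E.~Meyer, and J.~Giesl. Targeting completeness: Automated
complexity analysis of integer programs. arXiv:2412.01832, 2024.

\bibitem{KoAT} N.~Lommen, \'E.~Meyer, and J.~Giesl. KoAT: Automatic complexity and
termination analysis of integer programs. arXiv:2606.28542, 2026.

\bibitem{LMG22} Lommen, Meyer, and Giesl. Automatic complexity analysis of integer
programs via triangular weakly non-linear loops. In \emph{Proc.\ IJCAR}, 2022.
arXiv:2205.08869.

\bibitem{OBP} S.~de Oliveira, S.~Bensalem, and V.~Prevosto. Polynomial invariants by
linear algebra. In \emph{Proc.\ ATVA}, 2016.

\bibitem{Presburger} M.~Presburger. \"Uber die Vollst\"andigkeit eines gewissen
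Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation
hervortritt. In \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays
Slaves}, 1929.

\bibitem{Putzer} E.~J. Putzer. Avoiding the Jordan canonical form in the discussion
of linear systems with constant coefficients. \emph{Amer.\ Math.\ Monthly} 73, 1966.

\bibitem{Tiwari} A.~Tiwari. Termination of linear programs. In \emph{Proc.\ CAV}, 2004.

\bibitem{ZK} S.~Zhu and Z.~Kincaid. Reflections on termination of linear loops.
In \emph{Proc.\ CAV}, 2021. arXiv:2105.13941.

\end{thebibliography}
\end{document}
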